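\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\n}{{\bm{n}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\title[A Szeg\H{o} theorem for Angelesco systems]{A Szeg\H{o} theorem for Angelesco systems on the unit circle and the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

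\begin{abstract}
We prove strong asymptotics for the Laurent multiple orthogonal polynomials of an Angelesco system on the unit circle, and for the type II polynomials of an Angelesco system on the real line. The number of measures is arbitrary, the supports may touch or even cover the circle, and the densities are subject only to a Szeg\H{o}-type condition. The error tends to zero uniformly over all multi-indices as $|\n|\to\infty$. The proof rests on a contraction principle for the vector equilibrium problem. As an application, we find the asymptotics of the Verblunsky coefficients and the exact error of the two-point Hermite--Pad\'e approximants.
\end{abstract}
\maketitle

\section{Introduction}

Let $\bm\mu=(\mu_1,\dots,\mu_r)$ be an Angelesco system on the real line, that is, a system of positive measures with infinite supports carried by compact intervals with pairwise disjoint interiors. For every $\n\in\N^r$, where $\N=\{0,1,\dots\}$, there is exactly one monic polynomial $P_\n$ of degree $|\n|=n_1+\dots+n_r$ with
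\begin{equation}\label{eq:line}
\int P_\n(x)x^k\,d\mu_j(x)=0,\qquad k=0,\dots,n_j-1,\quad j=1,\dots,r,
\end{equation}
see \cite{Ang,NS}. When $r=1$, Szeg\H{o}'s theorem determines $P_\n$ up to a factor $1+o(1)$ under an integrability condition on the logarithm of the density.

For $r\ge2$, Gonchar and Rakhmanov \cite{GR} described the zero distribution by a vector equilibrium problem, and showed that the zeros may fill only a part of each interval. Strong asymptotics are known in several cases. Along the diagonal $\n=(k,k)$, they were found by Kalyagin \cite{Kal} for Jacobi weights on two touching intervals (see also \cite{DK}), and by Aptekarev \cite{Apt} for Szeg\H{o} weights on two disjoint intervals. Yattselev \cite{Ya16} treated analytic weights with Fisher--Hartwig singularities on $r$ disjoint intervals along non-marginal rays, meaning that each $n_j/|\n|$ has a positive limit. For two analytic weights on disjoint intervals, the marginal rays were added in \cite{ADY21}, and uniformity in $\n$ was proved in \cite{Ya25}.

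For general measures, the strongest result is due to Aptekarev, Denisov, and Yattselev \cite{ADY}. It covers uniformly Szeg\H{o} measures on disjoint intervals along non-marginal rays. The marginal rays were left for future work, and the scalar theory intended for them has recently appeared in \cite{DY}. We know of no result for non-smooth weights on touching intervals.

\smallskip

Multiple orthogonality on the unit circle $\T$ goes back to M\'inguez and Van Assche \cite{MVA}. We use its Laurent version, due to Kozhan and Vaktn\"as \cite{KV}.

\begin{defn}\label{def:phi}
Let $\mu_1,\dots,\mu_r$ be measures on $\T$. The type II Laurent multiple orthogonal polynomial is the function $\phi_\n(z)=z^{|\n|/2}+\dots+\alpha_\n z^{-|\n|/2}$, with exponents decreasing in steps of one, such that
\begin{equation}\label{eq:circle}
\int\phi_\n(z)z^{-k}\,d\mu_j(z)=0,\qquad k=-\tfrac{n_j}2,\dots,\tfrac{n_j}2-1,\quad j=1,\dots,r.
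\end{equation}
We call $\alpha_\n$ the Verblunsky coefficient.
\end{defn}

It is shown in \cite[Sect.~4]{KV} that $\phi_\n$ exists and is unique for every $\n$ if the measures have infinite supports lying on arcs with disjoint interiors. Recurrence relations, zeros, and Nikishin systems were studied in \cite{KVSz,KVZ,KNik}. As far as we know, there is no asymptotic theory for $r\ge2$. Touching arcs cannot be avoided here, since the natural analogue of a measure supported on all of $\T$ is a system whose arcs tile $\T$.

The main result of this paper is a Szeg\H{o} theorem for both settings. Suppose, for instance, that the logarithms of the densities are in $L^p$ with $p>3$ (for disjoint supports $p>2$ is enough), and let the singular parts be arbitrary. We prove that, as $|\n|\to\infty$,
\[
P_\n(z)=(1+o(1))\,G_\n(z)D_\n(z),\qquad
z^{|\n|/2}\phi_\n(z)=(1+o(1))\,G_\n(z)D_\n(z)\sqrt{\chi_\n(z)/z},
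\]
away from the support of the vector equilibrium measure. Here $G_\n$ is determined by that measure, $\chi_\n$ is a conformal map of an $(r+1)$-sheeted Riemann surface, and $D_\n$ is a Szeg\H{o} function given by an explicit integral. There is no restriction on $r$, on the position of the supports, or on the way $\n$ goes to infinity. In particular, some $n_j$ may stay bounded. On the real line this contains \cite[Thm.~3.4]{ADY}, and extends it to marginal directions and to touching intervals.

As in \cite{Apt,ADY}, we factor the polynomial and view each factor as an ordinary orthogonal polynomial in the field created by the others. The new ingredient is that the response of one factor to the others, measured on \emph{derivatives} of potentials, is given by a positive kernel that increases with the support. Consequently, one majorant makes the whole system a contraction, for all $r$ and all $\n$ at once. (For Nikishin systems, a contraction argument in the uniform metric appears in \cite{GL}.)

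The paper is organized as follows. Section~\ref{s:main} contains the definitions and the main statements. Sections~\ref{s:fields} and~\ref{s:varying} deal with a single measure in a convex external field. The contraction principle is proved in Section~\ref{s:contraction}, and the main theorems in Section~\ref{s:proofs}. In Section~\ref{s:HP} we compute the error in the two-point Hermite--Pad\'e problem of \cite{KV}.

\section{Equilibrium Measures and Szeg\H{o} Functions}\label{s:main}

We treat the two geometries together. Put
\[
\LL=\T,\quad z(\theta)=e^{i\theta},\quad s(\theta)=2\sin\tfrac\theta2
\qquad\text{or}\qquad
\LL=\R,\quad z(\theta)=s(\theta)=\theta .
\]
Then $|z(x)-z(y)|=|s(x-y)|$ and $(\log|s|)''=-s^{-2}$. We identify $\theta$ with $z(\theta)$. A prime denotes the $\theta$-derivative of a function along $\LL$, or the density of a measure.

Let $r\ge2$ and $I_j=[A_j,B_j]$, where $A_1<B_1\le A_2<\dots<B_r$, and $B_r\le A_1+2\pi$ on the circle. A point of $\LL$ that belongs to two of the $I_j$ is a \emph{contact point}. Let
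$d\mu_j=w_j\,d\theta+d\mu_j^s$
be the Lebesgue decomposition of a finite positive measure on $I_j$ with infinite support. As in \cite{KV}, half-integer powers of $e^{i\theta}$ are integrated against $\mu_j$ with $\theta\in I_j$.

Let $\TT_n$ be the real span of the products $\prod_{k=1}^ns(\theta-x_k)$, $x_k\in\R$. It consists of the real polynomials of degree at most $n$ on the line, and of the real trigonometric polynomials with frequencies $-\frac n2,\dots,\frac n2$ on the circle. A nonzero $R\in\TT_n$ has at most $n$ zeros on $\LL$. We extend $|R|$ to $\C$ as the modulus of the polynomial $R$ on the line, and of $z^{n/2}R$ on the circle.

By a dimension count, there is a nonzero $P\in\TT_{|\n|}$ with
\begin{equation}\label{eq:real}
\int PR\,d\mu_j=0,\qquad R\in\TT_{n_j-1},\quad j=1,\dots,r.
\end{equation}
By the usual argument, $P$ changes sign at least $n_j$ times inside $I_j$, and this accounts for all its zeros. So $P$ is unique up to a constant. Let $\Pi_{\n,j}(z)$ be the monic polynomial vanishing at the zeros in $I_j$, and let $\Pi_\n=\prod_j\Pi_{\n,j}$. On the line $\Pi_\n=P_\n$. On the circle, $P$ is a trigonometric multiple orthogonal polynomial in the sense of \cite{MST}.

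Write $U^\sigma(z)=-\int\log|z-t|\,d\sigma(t)$. Let $(\lambda_{\n,1},\dots,\lambda_{\n,r})$ minimize
\[
\sum_j\int U^{\lambda_j}d\lambda_j+\sum_{j<k}\int U^{\lambda_j}d\lambda_k
\]
over positive measures $\lambda_j$ of mass $n_j$ on $I_j$. The functional is lower semicontinuous and strictly convex, so the minimizer exists and is unique (cf.\ \cite{GR,NS}). By Lemma~\ref{lem:eq} below, if $n_j\ge1$ then $\lambda_{\n,j}$ is supported on an interval $S_{\n,j}\subset I_j$, and for some constant $\ell_{\n,j}$ the function
\[
W_{\n,j}=2U^{\lambda_{\n,j}}+\sum_{k\ne j}U^{\lambda_{\n,k}}-\ell_{\n,j}
\]
vanishes on $S_{\n,j}$ and is nonnegative on $I_j$. Indices $j$ with $n_j=0$ are omitted throughout. The intervals $S_{\n,j}$ depend only on $\n/|\n|$. Put
\[
G_{\n,j}(z)=\exp\int\log(z-t)\,d\lambda_{\n,j}(t),\qquad G_\n=\prod_jG_{\n,j}.
\]

Next, let $S_j\subset I_j$ be non-degenerate closed intervals, with $j$ running over a subset of $\{1,\dots,r\}$. Glue a sheet $\CC\setminus S_j$, for each $j$, crosswise to the zeroth sheet $\CC\setminus\bigcup S_j$. We get a compact Riemann surface, whose genus is $0$ by the Riemann--Hurwitz formula. (A common endpoint of two of the $S_j$ is a branch point where three sheets meet.) A superscript $(k)$ denotes restriction to the $k$-th sheet. Let $\chi$ map the surface conformally onto $\CC$, with $\chi^{(0)}(z)=z+O(1)$ at infinity. On the circle we also require $\chi^{(0)}(0)=0$. The image of the $j$-th sheet is bounded by a Jordan curve $\gamma_j$, which we orient counterclockwise. For a vector $f=(f_j)$ of functions on the $S_j$, lifted to the $\gamma_j$, put
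\begin{equation}\label{eq:Psi}
\Psi^{(k)}[f](z)=\frac1{2\pi i}\sum_j\oint_{\gamma_j}\frac{f_j\,d\xi}{\xi-\chi^{(k)}(z)} .
\end{equation}
We write $\chi_\n$ and $\Psi_\n$ when $S_j=S_{\n,j}$. Finally, for $S=[a,b]$ let $q_S(z)=|z-z(a)|^{1/2}|z-z(b)|^{1/2}$, and set
\[
f_\n=\big(\log(w_j\,q_{S_{\n,j}})\big)_j .
\]

\begin{defn}\label{def:Sz}
Let $S\subset I_j$ be a closed interval or a point. We say that $\mu_j$ is Szeg\H{o} at $S$ if the following hold.
\begin{enumerate}[(i)]
\item For every sequence of intervals $[a,b]\subset I_j$ converging to $S$, the functions
\[
|\log w_j(\theta)|\big((\theta-a)^{-1/2}+(b-\theta)^{-1/2}\big)\mathbf 1_{[a,b]}(\theta)
\]
are uniformly integrable from some index on.
\item Near each contact point lying in $S$, $\log w_j\in L^p$ for some $p>3$.
\end{enumerate}
We call $\bm\mu$ a Szeg\H{o} system if each $\mu_j$ is Szeg\H{o} at every $S\subset I_j$.
\end{defn}

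For non-degenerate $S$, condition (i) is the uniform Szeg\H{o} condition of \cite{ADY}, see \cite[Prop.~3.3]{ADY}. It holds if $\log w_j\in L^p$ for some $p>2$.

\begin{thm}\label{thm:line}
Let $\bm\mu$ be a Szeg\H{o} system on the real line or the unit circle, and let $\delta>0$. As $|\n|\to\infty$,
\begin{alignat}{2}
\Pi_{\n,j}(z)&=(1+o(1))\,G_{\n,j}(z)\,e^{\Psi^{(j)}_\n[f_\n](\infty)-\Psi^{(j)}_\n[f_\n](z)},\qquad&&\dist(z,S_{\n,j})\ge\delta,\label{eq:factor}\\
\Pi_\n(z)&=(1+o(1))\,G_\n(z)\,e^{\Psi^{(0)}_\n[f_\n](z)},&&\dist\big(z,\textstyle\bigcup_jS_{\n,j}\big)\ge\delta,\label{eq:product}
\end{alignat}
uniformly in $z$. If $\n$ runs through a sequence along which each $S_{\n,j}$ converges to some $S_j$, it is enough to assume that $\mu_j$ is Szeg\H{o} at $S_j$ for each $j$.
\end{thm}

\begin{thm}\label{thm:circle}
On the unit circle, under either of the assumptions of Theorem~\ref{thm:line},
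\begin{equation}\label{eq:main}
z^{|\n|/2}\phi_\n(z)=(1+o(1))\,G_\n(z)\,e^{\Psi_\n^{(0)}[f_\n+i\theta/2](z)},\qquad|\n|\to\infty,
\end{equation}
uniformly for $\dist(z,\bigcup_jS_{\n,j})\ge\delta$. The factor $\exp\Psi^{(0)}_\n[i\theta/2]$ is a branch of $(\chi_\n^{(0)}(z)/z)^{1/2}$. In particular,
\begin{equation}\label{eq:alpha}
|\alpha_\n|=(1+o(1))\,\big|\tfrac{d}{dz}\chi^{(0)}_\n(0)\big|^{1/2},
\end{equation}
and the right-hand side does not depend on the measures.
\end{thm}

\begin{rem}
Let $I_1=[0,\pi]$, $I_2=[\pi,2\pi]$, and $\n=(k,k)$. The substitution $x=\sin\theta$ turns the equilibrium problem into that of \cite{Kal}, so $S_{\n,j}=I_j$. The map $\chi$ is given by $\big(\frac{1+3\chi}{1-3\chi}\big)^3=\frac{1+z}{1-z}$. Hence $|\alpha_{(k,k)}|\to1/3$ for every Szeg\H{o} system on two half-circles. For a single Szeg\H{o} measure on $\T$ the Verblunsky coefficients tend to $0$.
\end{rem}

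\begin{rem}
The exponent $3$ in Definition~\ref{def:Sz} cannot be lowered. At a common endpoint $e$ of two of the $S_{\n,j}$, as in the last remark, we have $|\chi'|\asymp|\theta-e|^{-2/3}$. The integral \eqref{eq:Psi} then diverges for some weights with $\log w_j\in L^3$.
\end{rem}

\section{Convex External Fields}\label{s:fields}

In this section and the next we fix $j$ and write $I=I_j$. Let $\widehat I=\widehat I_j$ be the union of the interiors of the other intervals, and let $d(y)=d_j(y)=\dist(y,I)$. We also fix a point $y_0\in\widehat I$. The letters $C,c$ denote positive constants that do not depend on the degree, the field, or the subinterval under consideration. Since $|I|<2\pi$ on the circle, $|s(x-y)|\asymp|x-y|$ for $x,y\in I$.

Let $S=[a,b]\subset I$ and $q=q_S$. Let $H_Sf$ solve the Dirichlet problem in $\CC\setminus S$ with data $f$ on both sides of $S$. For $y\in\LL\setminus S$,
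\begin{alignat}{2}
H_Sf(y)&=\int_Sf\,d\omega_y,\qquad&\omega_y'(\theta)&=\frac{q(y)}{\pi|s(\theta-y)|\,q(\theta)},\label{eq:omega}\\
(H_Sf)'(y)&=-\int_SK_S(y,\theta)f'(\theta)\,d\theta,\qquad&K_S(y,\theta)&=\frac{q(\theta)}{\pi|s(\theta-y)|\,q(y)} .\label{eq:K}
\end{alignat}
Both formulas are M\"obius invariant. For $S=[-1,1]\subset\R$ the first is classical, and the second follows from $\partial_y\omega_y'=\partial_\theta K_S$. The integration by parts is valid if $|f'|\le C\dist(\cdot,\partial S)^{-4/3}$. We put $K_S(y,\theta)=0$ for $\theta\notin S$. Each of the ratios $|s(\theta-a)/s(y-a)|$ and $|s(\theta-b)/s(y-b)|$ grows when $S$ is enlarged, so
\begin{equation}\label{eq:mono}
0\le K_S(y,\theta)\le K_I(y,\theta),\qquad y\notin I .
\end{equation}
At infinity, $\pi q\,\omega_\infty'$ equals $1$ on the line and $\cos(\frac\theta2-\frac{a+b}4)$ on the circle.

We need two estimates. With $t=\min\{|S|,\dist(y,S)\}$, formula \eqref{eq:omega} gives
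$\omega_y'(\theta)\le C\sum_{e=a,b}t^{1/2}|\theta-e|^{-1/2}(t+|\theta-e|)^{-1}$.
By H\"older's inequality, for $p>2$,
\begin{equation}\label{eq:Lp}
H_S|f|(y)\le C\|f\|_{L^p(S)}\min\{|S|,\dist(y,S)\}^{-1/p},
\end{equation}
and this includes $y=\infty$. Next, let $h\ge0$ be harmonic in $\CC\setminus S$. Then $h(y_0)\asymp h(\infty)$, and Harnack's inequality in the disc, transplanted to $\CC\setminus S$, gives
\begin{equation}\label{eq:harnack}
|\nabla h(z)|\le C\,\frac{|S|\,h(\infty)}{\dist(z,S)^2}.
\end{equation}

A \emph{field} of charge $m\ge0$ is a potential $V=U^\sigma$, where $\sigma$ is a positive measure of mass $m$ on $\bigcup_{k\ne j}I_k$ with $\sigma(I)=0$. Inside $I$ we have $V''\ge cm$. If $V$ is finite at the endpoints of $I$, then it is continuous on $I$, and we call it a finite field. For an integer $n\ge1$, the equilibrium measure $\nu$ minimizes $\int(U^\nu+V)\,d\nu$ among positive measures of mass $n$ on $I$.

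\begin{lem}\label{lem:eq}
The support of $\nu$ is an interval $S$, and $U^\nu$ is continuous. For some constant $\ell$, the function $W=2U^\nu+V-\ell$ vanishes on $S$, is convex on each component of $I\setminus S$, and satisfies
\begin{equation}\label{eq:W}
W(\theta)\ge2n\big(L-\log(1+L)\big),\qquad L=\dist(\theta,S)/|S|,\quad\theta\in I .
\end{equation}
For every interval $J=[\alpha,\beta]\subset S$,
\begin{equation}\label{eq:D}
C^{-1}\sqrt{u(1-u)}\le\frac{|J|}{\nu(J)}\,\nu'(\alpha+u|J|)\le\frac C{\sqrt{u(1-u)}},\qquad0<u<1 .
\end{equation}
Moreover, $\log\nu'$ has Lipschitz constant at most $C/\delta$ on $[a+\delta,b-\delta]$.
\end{lem}

\begin{proof}
By \cite[Thm.~I.1.3]{ST}, there is $\ell$ such that $W\ge0$ quasi-everywhere on $I$ and $W\le0$ on the support. In a gap of the support, $W$ would be strictly convex and nonpositive at both ends, which is impossible. So the support is an interval $S=[a,b]$.

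The measure $2\nu+\int\omega_y\,d\sigma(y)$ has finite energy, and its potential is constant quasi-everywhere on $S$. It therefore equals $(2n+m)\omega_\infty$. Thus
\[
h(\theta):=2\pi q(\theta)\nu'(\theta)=(2n+m)\,\pi q(\theta)\omega_\infty'(\theta)-\int\frac{q(y)\,d\sigma(y)}{|s(\theta-y)|}
\]
is nonnegative and concave on $(a,b)$. So $h/(\theta-a)$ decreases and $h/(b-\theta)$ increases. For $\varrho=h/\sqrt{(\theta-a)(b-\theta)}$ and $x<\tilde x$ in $J$ this gives
\[
\Big|\log\frac{\varrho(\tilde x)}{\varrho(x)}\Big|\le\frac12\log\frac{(\tilde x-a)(b-x)}{(x-a)(b-\tilde x)}\le\frac12\log\frac{(\tilde x-\alpha)(\beta-x)}{(x-\alpha)(\beta-\tilde x)} .
\]
The function $\log(\nu'/\varrho)$ is bounded and Lipschitz, uniformly in $S$. This proves the last claim, and taking one of the two points at the middle of $J$ proves \eqref{eq:D}.

In particular $\nu'\le Cn/q$, so $U^\nu$ is continuous and the relations for $W$ hold everywhere. To the right of $b$ we have $W\ge0=W(b)$ and $W''\ge2n(\theta-a)^{-2}$. Integrating twice gives \eqref{eq:W} there, and the left side is the same.
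\end{proof}

Integrating \eqref{eq:D}, we get
\begin{equation}\label{eq:doubling}
\nu(\tilde J)\ge c\,(|\tilde J|/|J|)^{3/2}\,\nu(J),\qquad\tilde J\subset J\subset S .
\end{equation}
So the $\delta$-neighbourhood of any point of $S$ has measure at least $cn\delta^{3/2}$ for $\delta\le1$. Consequently, \emph{if two sequences of equilibrium measures of mass $n$ satisfy $(\tilde\nu-\nu)/n\to0$ weakly, then the Hausdorff distance between their supports tends to zero.}

The next formula is in the spirit of \cite{BR}, where the mass varies instead of the field.

\begin{lem}\label{lem:response}
For fixed $n$, the support depends continuously on the finite field $V\in C(I)$. Let $V_0,V_1$ be finite fields, and let $\nu_t,S_t,\ell_t$ correspond to $V_t=(1-t)V_0+tV_1$. Then
\begin{equation}\label{eq:response}
U^{\nu_1}-U^{\nu_0}=\frac{\ell_1-\ell_0}2-\frac12\int_0^1H_{S_t}[V_1-V_0]\,dt\qquad\text{in }\CC\setminus I .
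\end{equation}
\end{lem}

\begin{proof}
For two finite fields $V,\tilde V$, let $v=2U^{\tilde\nu}-\tilde\ell-2U^\nu+\ell$. This function is continuous on $\CC$. It is subharmonic off $\tilde S$, and $v\le V-\tilde V$ on $\tilde S$. It is superharmonic off $S$, and $v\ge V-\tilde V$ on $S$. Hence
\begin{equation}\label{eq:sandwich}
H_S[V-\tilde V]\le v\le H_{\tilde S}[V-\tilde V].
\end{equation}
If $\tilde V\to V$ uniformly on $I$, then $v\to0$ uniformly. So $\tilde\nu\to\nu$ weakly and $\tilde S\to S$. Applying \eqref{eq:sandwich} to $V_t$ and $V_{\tilde t}$, we now see that $2U^{\nu_t}-\ell_t$ has the continuous $t$-derivative $-H_{S_t}[V_1-V_0]$.
\end{proof}

By continuity, \eqref{eq:response} holds at all points outside $\bigcup_tS_t$.

\begin{lem}\label{lem:supports}
Consider a sequence of pairs of finite fields $V_0,V_1$ of equal charge $m$, and of masses $n$, with $n+m\to\infty$. Suppose that $|(V_1-V_0)'|\le C\dist(\cdot,\partial I)^{-4/3}$ on $I$. Then the Hausdorff distance between $S_t$ and $S_0$ tends to zero, uniformly in $t$. If $n$ is bounded, then also $|S_t|\to0$.
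\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $n\to\infty$ or that $n$ is bounded. By \eqref{eq:response}, \eqref{eq:K}, and \eqref{eq:mono}, the derivative of $U^{\nu_t}-U^{\nu_0}$ is bounded near $y_0$. If $n\to\infty$, then $(\nu_t-\nu_0)/n\to0$ weakly, and the claim follows.

Let $n$ be bounded, so that $m\to\infty$. If $|S_t|\ge\delta$, then $U^{\nu_t}$ is bounded on $S_t$ by \eqref{eq:D}. So $V_t$ has bounded oscillation on $S_t$, contrary to $V_t''\ge cm$. Hence $|S_t|\to0$. Suppose that $S_0$ and $S_t$ are separated by a gap of length at least $\delta$, with $S_0$ on the left, say. On the middle third of the gap we have $W_0'\ge0\ge W_t'$, while the derivatives of $U^{\nu_0}$, $U^{\nu_t}$, and $V_t-V_0$ are bounded. So $V_0'$ is bounded there, which again contradicts $V_0''\ge cm$.
\end{proof}

\section{Orthogonal Polynomials with Varying Weights}\label{s:varying}

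Results close to Proposition~\ref{prop:scalar} below are proved on the line in \cite{Totik,ADY,DY}. We give a direct proof, since we need the circle as well, and also bounds that hold up to the contact points. We begin with a version of the discretization method of Totik \cite{Totik}.

\begin{lem}\label{lem:discrete}
Let $\tau$ be a measure of mass $n$ on $S$ that satisfies \eqref{eq:D}. There is $T\in\TT_n$ such that $E=\log|T|+U^\tau$ satisfies $E\le C$ on $I$ and $E\ge0$ on $\LL\setminus I$. Here $C$ depends only on $I$ and on the constant in \eqref{eq:D}.

Suppose that, along a sequence of such measures, $\tau'\to\infty$ and $\log\tau'$ is equicontinuous on compact subsets of an open interval. Then on these subsets
\[
e^{E(\theta)}\le2\big|\cos\big(\pi\tau([a,\theta])\big)\big|+o(1)\qquad\text{uniformly}.
\]
\end{lem}

\begin{proof}
Cut $S$ into consecutive cells $J_1,\dots,J_n$ of mass $1$. Let $x_k$ be the center of mass of $J_k$, and let $T=\prod_ks(\theta-x_k)$. Then $E=\sum_ke_k$, where
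\[
e_k(\theta)=\int_{J_k}\big(\log|s(\theta-x_k)|-\log|s(\theta-t)|\big)\,d\tau(t).
\]
Since $\log|s|$ is concave between its singularities, $e_k\ge0$ on $\LL\setminus J_k$.

Let $\theta\in I$, and let $J_k^\theta$ be the convex hull of $\theta$ and $J_k$. We have $e_k(\theta)\le C(|J_k|/|J_k^\theta|)^2$. This follows from Taylor's formula if $\dist(\theta,J_k)\ge|J_k|$, and from the upper bound in \eqref{eq:D} otherwise. If $J_{k_0}$ is a cell nearest to $\theta$, then $\tau(J_k^\theta)\ge|k-k_0|$. So \eqref{eq:doubling} gives
\[
e_k(\theta)\le C(1+|k-k_0|)^{-4/3},
\]
and $E\le C$ follows.

For the last claim, note that the cells with $|k-k_0|>l$ contribute at most $Cl^{-1/3}$. After rescaling, the remaining cells converge to consecutive unit intervals carrying Lebesgue measure, and the $x_k$ converge to their midpoints. It remains to use that, by Stirling's formula,
\[
\prod_{k=-l}^{l}\big|u-k-\tfrac12\big|\,\exp\Big(-\int_{-l}^{l+1}\log|u-t|\,dt\Big)\to2|\cos\pi u|,\qquad l\to\infty,
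\]
uniformly for $0\le u\le1$.
\end{proof}

Now let $d\mu=w\,d\theta+d\mu^s$ be a measure on $I$, let $V$ be a finite field, and let $\nu,S,\ell,W$ be as in Lemma~\ref{lem:eq}. Let $P=\prod_{k=1}^ns(\theta-x_k)$ be orthogonal to $\TT_{n-1}$ with respect to $e^{-V}d\mu$. Put
\[
\zeta=\sum_k\delta_{x_k},\qquad g=U^\zeta-U^\nu,\qquad h=\int P^2e^{-V}d\mu,\qquad d\rho=h^{-1}P^2e^{-V}d\mu .
\]
Let $S^*$ be the convex hull of $S$ and the $x_k$. We also set
\[
f_S=\log(wq_S),\qquad f_S^*=1+|\log w|+|\log q_S|,\qquad M=H_Sf_S^*(\infty).
\]
Note that $M\ge1$ and $M\ge\log(1/|S|)$.

For $R\in\TT_n$, the function $u_R=\log|R|+U^\nu-\ell/2$ is subharmonic in $\CC\setminus S$, and $R^2e^{-V}=e^{2u_R-W}$ on $I$. For $y\in\LL\setminus I$ consider
\begin{equation}\label{eq:Lambda}
\Lambda(y)=\min_{R\in\TT_n}\ e^{-2u_R(y)}\int\frac{e^{2u_R-W}\,d\mu}{|s(\theta-y)|}.
\end{equation}
The minimum is attained at $R=P$. Indeed, $R/R(y)-P/P(y)$ belongs to $s(\theta-y)\TT_{n-1}$, and $s(\theta-y)$ has constant sign on $I$. Writing $u=u_{P/\sqrt h}$, we get
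\begin{equation}\label{eq:u}
2u=-2g-\ell-\log h,\qquad e^{2u(y)}\Lambda(y)=\int\frac{d\rho}{|s(\theta-y)|}.
\end{equation}

\begin{lem}\label{lem:apriori}
Suppose that $M<\infty$. The following hold, with constants that depend on $\mu$ only through an upper bound for $\mu(I)$.
\begin{enumerate}[(a)]
\item $|S^*|\le C|S|(1+M/n)$. If $n\to\infty$ and $M$ stays bounded, then $|S^*|/|S|\to1$.
\item $|\nabla g(z)|\le C|S|M/\dist(z,S^*)^2$ for $z\notin S^*$.
\item $|g'(y)|\le Cd(y)^{-1}\big(\log(2+1/d(y))+H_Sf_S^*(y)\big)$ for $y\in\widehat I$.
\end{enumerate}
The bounds (b) and (c) also hold for $H_Sf_S$ in place of $g$, with $S^*=S$.
\end{lem}

\begin{proof}
Let $R\in\TT_n$ satisfy $\int_SR^2e^{-V}d\mu\le1$. By subharmonicity,
\[
2u_R\le\mathcal M_R:=H_S\big[\log^+(e^{2u_R}wq)+f_S^*\big].
\]
The function $\mathcal M_R$ is positive and harmonic off $S$. By Jensen's inequality,
\begin{equation}\label{eq:majorant}
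\mathcal M_R(y)\le\log\Big(1+\sup_Sq\,\omega_y'\Big)+H_Sf_S^*(y),\qquad y\in\LL\setminus S.
\end{equation}
In particular, $\mathcal M_R(y)\le C(1+1/L)M$ when $\dist(y,S)=L|S|$.

(a) Suppose that $x_k=b+L|S|$ with $L>0$; zeros to the left of $S$ are treated in the same way. Let $R$ be the multiple of $P\,s(\theta-y_0)/s(\theta-x_k)$ with $\int_SR^2e^{-V}d\mu=1$. By orthogonality,
\[
\int R^2\,\frac{s(\theta-x_k)}{s(\theta-y_0)^2}\,e^{-V}d\mu=0 .
\]
Compare the negative contribution of $S$ with the positive contribution of $\{\theta>x_k\}$. By \eqref{eq:majorant} and \eqref{eq:W},
\[
cL|S|\le C\exp\Big(C(1+1/L)M-2n\big(L-\log(1+L)\big)\Big).
\]
Since $|S|\ge e^{-M}$, both claims follow.

(b), (c) Use the polynomial $T$ of Lemma~\ref{lem:discrete}, with $\tau=\nu$, in \eqref{eq:Lambda}. This gives $\Lambda(y)\le C/d(y)$. By \eqref{eq:u},
\[
2u(y)\ge\log d(y)-C,\qquad y\in\widehat I .
\]
Let $\mathcal M=\mathcal M_{P/\sqrt h}$. Both $\mathcal M$ and $\mathcal M-2u$ are nonnegative and harmonic off $S^*$. At $y\in\widehat I$ they are at most $C\log(2+1/d(y))+H_Sf_S^*(y)$. Harnack's inequality in the disc of radius $d(y)$ about $y$ gives (c).

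At $y_0$ both functions are at most $CM$, so \eqref{eq:harnack} gives $|\nabla g|\le C|S^*|M/\dist(z,S^*)^2$. The same bound holds with $n$ in place of $M$, since $\zeta$ and $\nu$ are measures of mass $n$ on $S^*$. Now (b) follows from (a) and $\min\{M,n\}(1+M/n)\le2M$. For the last statement, apply the same two Harnack estimates to the positive and negative parts of $f_S$.
\end{proof}

From now on we fix $p>3$ that works in Definition~\ref{def:Sz}(ii) for all the measures involved, and put $\epsilon=1/p<1/3$.

\begin{cor}\label{cor:dom}
Let $\mu$ be Szeg\H{o} at $S_\infty$. There is a closed Hausdorff neighbourhood $\mathcal U$ of $S_\infty$ such that, whenever $S\in\mathcal U$, we have $M\le C|S|^{-1/2}$ and
\begin{equation}\label{eq:dom}
|g'(y)|+|(H_Sf_S)'(y)|\le C\,d(y)^{-1-\epsilon},\qquad y\in\widehat I .
\end{equation}
The same $\mathcal U$ and $C$ serve for all the measures $\mu+\kappa\,d\theta$, $0\le\kappa\le1$. For $\kappa=1$, the bound \eqref{eq:dom} holds for every $S\subset I$.
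\end{cor}

\begin{proof}
The bound on $M$ follows from Definition~\ref{def:Sz}(i). The uniformity in $\kappa$ follows from $|\log(w+\kappa)|\le|\log w|+\log2$. For \eqref{eq:dom} we distinguish three cases.

Suppose that $\|\log w\|_{L^p(S)}\le C$. This covers the case when $S_\infty$ is a contact point. It also covers $\kappa=1$, since $\log(1+w)\in L^p(I)$. By \eqref{eq:Lp}, $M\le C|S|^{-\epsilon}$, and $H_Sf_S^*(y)\le Cd(y)^{-\epsilon}$ when $d(y)\le|S|$. Use Lemma~\ref{lem:apriori}(c) if $d(y)\le|S|$, and (b) otherwise.

Suppose that $S_\infty$ is any other point. Then $|S^*|\le C|S|^{1/2}$ by (a). So $S^*$ stays away from $\widehat I$ if $\mathcal U$ is small, and (b) applies.

Finally, suppose that $S_\infty$ is non-degenerate, so that $|S|\ge c$. The part of $S$ near the contact points contributes at most $Cd(y)^{-\epsilon}$ to $H_Sf_S^*(y)$, by \eqref{eq:Lp}. On the rest of $S$ we have $\omega_y'\le C/q$, so it contributes at most $CM\le C$. Now use (c).
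\end{proof}

\begin{prop}\label{prop:scalar}
Consider a sequence of degrees and finite fields with $S\to S_\infty$, and let $\mu$ be Szeg\H{o} at $S_\infty$. If $S_\infty$ is a point, then $g\to0$ locally uniformly in $\CC\setminus S_\infty$. If $S_\infty$ is non-degenerate and $n\to\infty$, then
\[
2g+\ell+\log h\to H_{S_\infty}f_{S_\infty}+\log(2Z)\quad\text{locally uniformly in }\CC\setminus S_\infty,
\]
and $\rho\to d\theta/(Zq_{S_\infty})$ weakly. Here $Z=\int_{S_\infty}d\theta/q_{S_\infty}$, and the limit measure is carried by $S_\infty$.
\end{prop}

\begin{proof}
The first case follows from Lemma~\ref{lem:apriori}(a),(b), since $|S|M\to0$ and $g(\infty)=0$. In the second case, fix $y\in\LL\setminus I$. We claim that
\begin{equation}\label{eq:Lambdalim}
\Lambda(y)\to\frac{2\pi}{q_{S_\infty}(y)}\exp H_{S_\infty}f_{S_\infty}(y).
\end{equation}
Let $N(\theta)=\nu([a,\theta])$. By Lemma~\ref{lem:eq}, $\nu'\ge cn$ and $\log\nu'$ is equicontinuous on compact subsets of the interior of $S_\infty$. Hence $e^{2\pi iN}\to0$ weak-$*$ in $L^\infty$ on these subsets.

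\emph{Upper bound.} Let $\eta$ be a signed measure of total mass zero, with a smooth density compactly supported inside $S_\infty$. Put $\varphi=-2U^\eta$. For large $n$ we have $|\eta'|\le\nu'/2$, so $\tau=\nu+\eta$ satisfies \eqref{eq:D} with a constant independent of $\eta$. The above remarks on $\nu$ also apply to $\tau$.

Use the polynomial $T$ of Lemma~\ref{lem:discrete} in \eqref{eq:Lambda}. We have $2u_T=2E+\varphi-\ell$ and $E(y)\ge0$. Also $W\to\infty$ on $I\setminus S_\infty$ by \eqref{eq:W}, and $4\cos^2$ has mean value $2$. Hence
\[
\limsup\Lambda(y)\le e^{-\varphi(y)}\int_{S_\infty}e^{\varphi}\,d\tilde\mu,\qquad d\tilde\mu=\frac{2w\,d\theta+C\,d\mu^s}{|s(\theta-y)|},
\]
with $C$ independent of $\eta$. Here $\varphi(y)=\int\varphi\,d\omega_y$, where $\omega_y$ refers to $S_\infty$.

The functions $\varphi+\const$ are dense in $C(S_\infty)$. Indeed, a measure that annihilates them has total mass zero, and its potential is constant a.e.\ on $S_\infty$. After a M\"obius map onto $[-1,1]$, all its Chebyshev moments therefore vanish. So we may minimize over all $\varphi\in C(S_\infty)$. By the variational principle for entropy \cite[Lem.~2.3.3]{Simon},
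\[
\inf_{\varphi}\ e^{-\int\varphi\,d\omega_y}\int e^\varphi\,d\tilde\mu=\exp\int\log\frac{\tilde\mu'}{\omega_y'}\,d\omega_y .
\]
By \eqref{eq:omega}, this is the right-hand side of \eqref{eq:Lambdalim}.

\emph{Lower bound.} We adapt an argument of Widom \cite{Widom}, and now $\omega_y$ refers to $S$. Map $\LL$ onto the real line so that $y$ goes to infinity. In the new coordinate $e^{u_R}=|\mathcal F|$, where
\[
\mathcal F(x)=\tilde R(x)\exp\Big(-\int\log(x-t)\,d\nu(t)\Big)
\]
and $\tilde R$ is a real polynomial of degree at most $n$. The function $\mathcal F$ is bounded and analytic off $S$, and its boundary value $\mathcal F_+$ is a real multiple of $e^{i\pi N}$. Let $\mathcal O$ be the outer function off $S$ that is positive on the rest of the real axis and has
\[
|\mathcal O_\pm|^2=\frac{w}{|s(\theta-y)|\,\omega_y'}=\frac{\pi wq}{q(y)} .
\]
The mean value property for $\mathcal F\mathcal O\in H^2$ and the Cauchy--Schwarz inequality give
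\[
e^{2u_R(y)}\,\frac{\pi e^{H_Sf_S(y)}}{q(y)}=\Big|\int\re(\mathcal F_+\mathcal O_+)\,d\omega_y\Big|^2\le\int_S\frac{e^{2u_R}w\,d\theta}{|s(\theta-y)|}\int\cos^2(\pi N+\arg\mathcal O_+)\,d\omega_y .
\]
Parametrize $S$ by $t\in[0,\pi]$ so that $d\omega_y=dt/\pi$. By Definition~\ref{def:Sz}(i), $\log|\mathcal O_+|$ converges in $L^1(dt)$. By Kolmogorov's theorem on conjugate functions, $\arg\mathcal O_+$ converges in measure (a similar step is used in \cite{DY}). Hence the last integral tends to $1/2$, and \eqref{eq:Lambdalim} follows.

\emph{Conclusion.} Let $\rho_y$ be the probability measure proportional to $d\rho/|s(\theta-y)|$. Take a real $\varphi\in C(I)$ and $t\in\R$. Using $P$ in the extremal problem for $e^{t\varphi}\mu$, we get
\[
\Lambda(y;e^{t\varphi}\mu)\le\Lambda(y;\mu)\int e^{t\varphi}d\rho_y .
\]
Apply \eqref{eq:Lambdalim} to both measures. Every weak limit $\rho_*$ of $\rho_y$ then satisfies $\int e^{t\varphi}d\rho_*\ge\exp(t\int\varphi\,d\omega_y)$ for all $t$, where $\omega_y$ refers to $S_\infty$. Differentiating at $t=0$ gives $\rho_*=\omega_y$. Thus $\rho\to d\theta/(Zq_{S_\infty})$, and
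\[
\int\frac{d\rho}{|s(\theta-y)|}\to\frac\pi{Zq_{S_\infty}(y)} .
\]
Now \eqref{eq:u} and \eqref{eq:Lambdalim} give the asserted limit at every $y\in\LL\setminus I$. By Lemma~\ref{lem:apriori}(a),(b), our functions form a normal family in $\CC\setminus S_\infty$. They are harmonic and symmetric with respect to $\LL$, so any limit is determined by its values on $\LL\setminus I$.
\end{proof}

\section{A Contraction Principle}\label{s:contraction}

Let $\mathcal X$ be the Banach space of vectors $v=(v_j)$ of functions $v_j$ on $\widehat I_j$ with finite norm $\|v\|=\max_j\sup d_j^{1+\epsilon}|v_j|$. Inequalities between such vectors are understood componentwise. Define the positive operator
\[
(\mathcal Av)_j(y)=\frac12\int_{I_j}K_{I_j}(y,\theta)\sum_{k\ne j}v_k(\theta)\,d\theta .
\]

\begin{lem}\label{lem:barrier}
There are $\vartheta<1$ and a vector $\mathcal B$, with $\mathcal B_j\asymp d_j^{-1-\epsilon}$, such that $\mathcal A\mathcal B\le\vartheta\mathcal B$.
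\end{lem}

\begin{proof}
Put
\begin{equation}\label{eq:beta}
\beta_j(y)=\int_{I_j}\frac{dx}{s(x-y)^2}=\frac{s(B_j-A_j)}{q_{I_j}(y)^2},\qquad y\in\widehat I_j .
\end{equation}
The other intervals do not overlap, and their interiors lie in $\LL\setminus I_j$. So for $\theta$ inside $I_j$,
\[
\sum_{k\ne j}\beta_k(\theta)\le\int_{\LL\setminus I_j}\frac{dx}{s(x-\theta)^2}=\frac{s(B_j-A_j)}{q_{I_j}(\theta)^2}.
\]
Since $K_{I_j}(y,\theta)/q_{I_j}(\theta)^2=\omega_y'(\theta)/q_{I_j}(y)^2$ and $\omega_y$ is a probability measure, we get $\mathcal A\beta\le\frac12\beta$.

Next let $\mathcal E_j=d_j^{-1-\epsilon}$. The function $(\mathcal A\mathcal E)_j$ is bounded away from the contact points of $I_j$. As $y$ approaches a contact point, only the adjacent interval contributes to the leading term, and with $d=d_j(y)$,
\[
(\mathcal A\mathcal E)_j(y)\sim\frac1{2\pi}\int_0^\infty\sqrt{\frac xd}\;\frac{x^{-1-\epsilon}}{x+d}\,dx=\frac{d^{-1-\epsilon}}{2\cos\pi\epsilon}.
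\]
Since $\epsilon<1/3$, we can choose $\vartheta$ with $\frac12<\frac1{2\cos\pi\epsilon}<\vartheta<1$. As $\beta_j\ge c$, we obtain $\mathcal A\mathcal E\le\vartheta\mathcal E+C_1\beta$. Take $\mathcal B=\mathcal E+C_2\beta$ with $C_1+C_2/2\le\vartheta C_2$. Finally, $\beta_j\le C/d_j$ shows that $\mathcal B_j\asymp\mathcal E_j$.
\end{proof}

We apply the lemma to systems of the form
\begin{equation}\label{eq:system}
u_j=g_j-\frac12\int_0^1H_{S_{j,t}}\Big[\sum_{k\ne j}u_k\Big]dt+\const,\qquad u_j(\infty)=0,
\end{equation}
where $S_{j,t}\subset I_j$, and the vectors $u'=(u_j')$ and $g'=(g_j')$ belong to $\mathcal X$. For omitted indices we put $u_j=0$.

By \eqref{eq:K}, differentiation gives $u'=g'+\tilde{\mathcal A}u'$. Here $\tilde{\mathcal A}$ is defined like $\mathcal A$, but with the kernels $\int_0^1K_{S_{j,t}}dt$. By \eqref{eq:mono} these kernels lie between $0$ and $K_{I_j}$. Therefore
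\begin{equation}\label{eq:neumann}
u'=\sum_{l\ge0}\tilde{\mathcal A}^lg',\qquad|\tilde{\mathcal A}^lg'|\le C\vartheta^l\|g'\|\,\mathcal B,\qquad\|u'\|\le C\|g'\| .
\end{equation}
The constants do not depend on the intervals $S_{j,t}$.

The next lemma identifies the solution with the integral \eqref{eq:Psi}. Related representations for smooth data can be found in \cite{Ya16}.

\begin{lem}\label{lem:szego}
Let $S_j\subset I_j$ be non-degenerate. Let $f_j$ be real functions with $f_j/q_{S_j}\in L^1(S_j)$, and with $f_j\in L^p$ near the contact points in $S_j$. Then \eqref{eq:system}, with $S_{j,t}=S_j$ and $g_j=\frac12H_{S_j}f_j$, has a unique solution $u_j=u_j[f]$. Let $L_j$ be analytic in $\CC\setminus S_j$, with $\re L_j=u_j$ and $L_j(\infty)=0$. Then
\begin{equation}\label{eq:PsiL}
\Psi^{(0)}[f]=-\sum_kL_k,\qquad\Psi^{(j)}[f]=L_j+\Psi^{(j)}[f](\infty).
\end{equation}
On the circle,
\begin{equation}\label{eq:Psiinf}
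\Psi^{(j)}[f](\infty)=H_{S_j}\Big[f_j-\sum_{k\ne j}u_k\Big](\infty)-L_j(0)-\frac12\sum_{k\ne j}L_k(0).
\end{equation}
\end{lem}

\begin{proof}
As in Corollary~\ref{cor:dom}, $\|g'\|$ is bounded by a multiple of the sum of the $L^1$ and $L^p$ norms in the hypothesis. The series \eqref{eq:neumann} determines $u'$, and hence $\sum_{k\ne j}u_k$ on $I_j$ up to a constant. Then \eqref{eq:system} defines $u_j$. This proves existence and uniqueness.

Both sides of \eqref{eq:PsiL} and \eqref{eq:Psiinf} are continuous in these norms. For $\Psi$ this holds because $|\chi'|$ is $O(|\theta-e|^{-1/2})$ at a simple branch point $e$, and $O(|\theta-e|^{-2/3})$ where three sheets meet. So we may assume that $f_j$ is smooth and vanishes near the endpoints of $S_j$.

Then the $\Psi^{(k)}$ are bounded, and the Plemelj formula gives $\Psi^{(j)}_\pm-\Psi^{(0)}_\mp=f_j$ on $S_j$. The sum of all the $\Psi^{(k)}$ has no jumps, so it is constant. Put $L_j=\Psi^{(j)}-\Psi^{(j)}(\infty)$ and $u_j=\re L_j$. Since $\Psi^{(0)}(\infty)=0$, we get \eqref{eq:PsiL}, and
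\begin{equation}\label{eq:jump}
\Psi^{(j)}(\infty)+L_{j+}+L_{j-}+\sum_{k\ne j}L_k=f_j\qquad\text{on }S_j .
\end{equation}

Reflection in $\LL$ lifts to an anticonformal involution $*$ of the surface that preserves each sheet. The function $\overline{\Psi\circ*}$ has the same jumps as $\Psi$, so their difference is a constant. This constant is imaginary because $*$ is an involution. Hence $u_j$ is symmetric with respect to $\LL$. The real part of \eqref{eq:jump} now says that the bounded harmonic functions $u_j$ satisfy \eqref{eq:system}. Since $|u_j'|\le C/d_j$, we have $u_j=u_j[f]$.

On the circle, the symmetry reads $\overline{L_k(1/\bar z)}=L_k(z)-L_k(0)$. So on $S_j$ we have $L_{j+}+L_{j-}=2u_j+L_j(0)$, and $L_k=u_k+\frac12L_k(0)$ for $k\ne j$. Integrating \eqref{eq:jump} against $\omega_\infty$ gives \eqref{eq:Psiinf}.
\end{proof}

\begin{lem}\label{lem:limit}
Consider a sequence of solutions of \eqref{eq:system} in which $\|g'\|$ is bounded and $S_{j,t}\to S_j$ uniformly in $t$. Suppose that, up to additive constants, $g_j\to\frac12H_{S_j}f_j$ locally uniformly in $\CC\setminus S_j$. Here $f$ is as in Lemma~\ref{lem:szego}, and the limit is read as $0$ if $S_j$ is a point. Then
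\[
u_j\to u_j[f]\qquad\text{locally uniformly in }\CC\setminus S_j,
\]
where $u[f]$ is built from the non-degenerate $S_j$ only, and $u_j[f]=0$ for the others. For non-degenerate $S_j$, also
\[
\int_0^1H_{S_{j,t}}\Big[\sum_{k\ne j}u_k\Big](\infty)\,dt\to H_{S_j}\Big[\sum_{k\ne j}u_k[f]\Big](\infty).
\]
\end{lem}

\begin{proof}
The kernels of $\tilde{\mathcal A}$ converge pointwise to $K_{S_j}$, which is zero if $S_j$ is a point. By dominated convergence, each term of the series \eqref{eq:neumann} converges pointwise. The tails are uniformly small, so $u'\to u[f]'$ pointwise, and $\|u'\|\le C$.

Let $\varphi_j$ be the function $\sum_{k\ne j}u_k$ on $I_j$ minus its value at the midpoint. Then $\varphi_j$ converges pointwise inside $I_j$, and $|\varphi_j|\le C\dist(\cdot,\partial I_j)^{-\epsilon}$. If $S_j$ is non-degenerate, we may pass to the limit in $H_{S_{j,t}}\varphi_j$, since $\epsilon<1/2$. If $S_j$ is a point, then \eqref{eq:harnack} gives $|\nabla H_{S_{j,t}}\varphi_j|\le C|S_{j,t}|^{1-\epsilon}\to0$ away from it. Now the first claim follows from \eqref{eq:system}. It shows that the values at the midpoint converge too, which gives the second claim.
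\end{proof}

\section{Strong Asymptotics for Angelesco Systems}\label{s:proofs}

Every sequence of multi-indices with $|\n|\to\infty$ has a subsequence along which each $n_j$ is either always zero or always positive, and $S_{\n,j}\to S_j$ in the latter case. It is therefore enough to work along such a sequence, assuming only that $\mu_j$ is Szeg\H{o} at $S_j$. From now on $\chi$ and $\Psi$ refer to the surface built from the non-degenerate $S_j$, and $f=(\log(w_jq_{S_j}))_j$. The functions $L_j$ are those of Lemma~\ref{lem:szego}, with $L_j=0$ if $S_j$ is a point.

If $n_j\ge\delta|\n|$, then $S_j$ is non-degenerate. Indeed, the minimal energy is $O(|\n|^2)$, and each of its terms is at least $-C|\n|^2$. So $\lambda_{\n,j}/n_j$ has bounded energy.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $\zeta_j$ be the counting measure of the zeros of $\Pi_{\n,j}$. On $I_j$ consider the finite fields
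\[
V_0=\sum_{k\ne j}U^{\lambda_{\n,k}},\qquad V_1=\sum_{k\ne j}U^{\zeta_k},
\]
both of charge $|\n|-n_j$. Let $\nu_{j,t},S_{j,t},\ell_{j,t}$ be as in Lemma~\ref{lem:response}, with mass $n_j$. Then $\nu_{j,0}=\lambda_{\n,j}$. By \eqref{eq:real}, the $j$-th factor of $P$ is the orthogonal polynomial of Section~\ref{s:varying} for the measure $\mu_j$ and the field $V_1$. Put
\[
u_j=U^{\zeta_j}-U^{\lambda_{\n,j}}=-\log|\Pi_{\n,j}/G_{\n,j}|,\qquad g_j=U^{\zeta_j}-U^{\nu_{j,1}} .
\]
By \eqref{eq:response},
\begin{equation}\label{eq:key}
u_j=g_j+\frac{\ell_{j,1}-\ell_{\n,j}}2-\frac12\int_0^1H_{S_{j,t}}\Big[\sum_{k\ne j}u_k\Big]dt .
\end{equation}
Both $u_j$ and $g_j$ are differences of potentials of two measures of mass $n_j$ on $I_j$. So $|u_j'|,|g_j'|\le n_j\beta_j$, see \eqref{eq:beta}, and $u',g'\in\mathcal X$. Thus \eqref{eq:key} is a system of the form \eqref{eq:system}.

\emph{Step 1: the supports.} Let $\mathcal U_j$ be the neighbourhood of $S_j$ from Corollary~\ref{cor:dom}. Repeat the construction for the systems $(\mu_j+\kappa\,d\theta)_j$, $0\le\kappa\le1$. Call $\kappa$ good if $S_{j,1}\in\mathcal U_j$ for all $j$.

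Suppose that $\kappa$ is good or $\kappa=1$. Then $\|g'\|\le C$ by Corollary~\ref{cor:dom}, and $\|u'\|\le C$ by \eqref{eq:neumann}. By Lemma~\ref{lem:supports}, $S_{j,t}\to S_j$, uniformly in $t$ and in such $\kappa$. So for large $|\n|$, each $S_{j,1}$ lies in the interior of $\mathcal U_j$.

For fixed $\n$, the zeros depend continuously on $\kappa$, and so does $S_{j,1}$ by Lemma~\ref{lem:response}. Hence, for large $|\n|$, the set of good $\kappa$ is open and closed in $[0,1]$ and contains $1$. So $\kappa=0$ is good. For the original system we conclude that $\|g'\|\le C$ and $S_{j,t}\to S_j$ uniformly in $t$.

\emph{Step 2: the limit.} If $S_j$ is non-degenerate, then $n_j\to\infty$ by Lemma~\ref{lem:supports}. So Proposition~\ref{prop:scalar} verifies the remaining hypothesis of Lemma~\ref{lem:limit}, and $u_j\to u_j[f]$. Since $\CC\setminus S_j$ is simply connected,
\begin{equation}\label{eq:limit}
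\log(\Pi_{\n,j}/G_{\n,j})\to-L_j\qquad\text{locally uniformly in }\CC\setminus S_j,
\end{equation}
where the logarithm vanishes at infinity.

\emph{Step 3: the right-hand sides.} Apply Lemma~\ref{lem:limit} once more, with $S_{j,t}=S_{\n,j}$ and $g_j=\frac12H_{S_{\n,j}}f_{\n,j}$. The norms $\|g'\|$ are bounded by \eqref{eq:dom}. The functions $g_j$ converge by Definition~\ref{def:Sz}(i) if $S_j$ is non-degenerate, and by Lemma~\ref{lem:apriori}(b) otherwise. By \eqref{eq:PsiL},
\begin{equation}\label{eq:model}
\Psi^{(j)}_\n[f_\n]-\Psi^{(j)}_\n[f_\n](\infty)\to L_j,\qquad\Psi_\n^{(0)}[f_\n]\to-\sum_kL_k=\Psi^{(0)}[f].
\end{equation}
Together with \eqref{eq:limit}, this proves \eqref{eq:factor} and \eqref{eq:product}.
\end{proof}

The zeros of $\phi_\n$ do not lie on the arcs, so this argument does not apply to it directly. We will write $\phi_\n$ as a combination of two polynomials whose zeros lie on $\T$. These are paraorthogonal polynomials of the kind used in \cite{KVZ}.

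\begin{lem}\label{lem:rational}
On the circle, let $z_0\in\C$ not be an interior point of any $S_j$, and let $\xi_0=\chi^{(0)}(z_0)$. For any continuous branches of $\log(z-z_0)$ on the arcs,
\[
\exp\Psi^{(0)}[\log(z-z_0)]=\frac{\chi^{(0)}-\xi_0}{z-z_0},\qquad\exp\Psi^{(j)}[\log(z-z_0)]=\chi^{(j)}-\xi_0 .
\]
\end{lem}

\begin{proof}
As a rational function of $\xi=\chi$,
\[
z-z_0=(\xi-\xi_0)\prod_ke^{l_k(\xi)},\qquad l_k(\xi)=\log\frac{\xi-\chi^{(k)}(z_0)}{\xi-\chi^{(k)}(\infty)} .
\]
The function $l_j$ is analytic outside $\gamma_j$ and vanishes at infinity. The functions $\log(\xi-\xi_0)$ and $l_k$, $k\ne j$, are analytic inside $\gamma_j$. All singularities on $\gamma_j$ are at most logarithmic. So the $j$-th term of \eqref{eq:Psi} equals $-l_j$ outside $\gamma_j$, and $\log(\xi-\xi_0)+\sum_{k\ne j}l_k$ inside, modulo $2\pi i$. Summing over $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
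The relations \eqref{eq:circle} say that the monic polynomial $Y=z^{|\n|/2+1}\phi_\n$, of degree $|\n|+1$, satisfies $Y(0)=0$ and
\begin{equation}\label{eq:Y}
\int Y(z)\,z^{k-(|\n|+n_j)/2}\,d\mu_j=0,\qquad k=0,\dots,n_j-1,\quad j=1,\dots,r .
\end{equation}
Let $\tau_1=A_1$ and $\tau_2=B_1$. For $\tau\in\{\tau_1,\tau_2\}$, let $\Pi^\tau_\n$ be the polynomial of Theorem~\ref{thm:line} for the measures $|s(\theta-\tau)|\,d\mu_j$. These measures are again Szeg\H{o} at $S_j$. On $I_j$ we have
\begin{equation}\label{eq:tau}
(z-e^{i\tau})z^{-1/2}=c_j\,|s(\theta-\tau)|
\end{equation}
with a unimodular constant $c_j$. Hence $Y_\tau=(z-e^{i\tau})\Pi_\n^\tau$ satisfies \eqref{eq:Y}.

Adding a constant $c$ to $f_j$ adds $c$ to $\Psi^{(j)}[f]$ and does not change the other sheets. So \eqref{eq:limit}, \eqref{eq:tau}, and Lemma~\ref{lem:rational} give
\begin{equation}\label{eq:Ytau}
Y_\tau/G_\n\to(\chi^{(0)}-\xi_\tau)\exp\Psi^{(0)}[f-i\theta/2],\qquad\xi_\tau=\chi^{(0)}(e^{i\tau}).
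\end{equation}
Since $\chi$ is injective, $\xi_{\tau_1}\ne\xi_{\tau_2}$. Evaluating \eqref{eq:Ytau} at $z=0$, where $\chi^{(0)}$ vanishes, we get
\[
a_\n:=\frac{Y_{\tau_2}(0)}{Y_{\tau_2}(0)-Y_{\tau_1}(0)}\to\frac{\xi_{\tau_2}}{\xi_{\tau_2}-\xi_{\tau_1}} .
\]
The polynomial $a_\n Y_{\tau_1}+(1-a_\n)Y_{\tau_2}$ is monic, vanishes at $0$, and satisfies \eqref{eq:Y}. By the uniqueness theorem of \cite{KV}, it equals $Y$. Also $a_\n\xi_{\tau_1}+(1-a_\n)\xi_{\tau_2}\to0$. Therefore
\[
Y/G_\n\to\chi^{(0)}\exp\Psi^{(0)}[f-i\theta/2]=z\exp\Psi^{(0)}[f+i\theta/2],
\]
where we used Lemma~\ref{lem:rational} with $z_0=0$. We may divide by $z$, using the maximum principle near $0$ and near $\infty$.

By Lemma~\ref{lem:limit}, $\Psi_\n^{(0)}[\theta]\to\Psi^{(0)}[\theta]$. Together with \eqref{eq:model} this proves \eqref{eq:main}. Lemma~\ref{lem:rational} also shows that $\exp\Psi_\n^{(0)}[i\theta]=\chi_\n^{(0)}/z$. Finally, $|G_\n(0)|=1$, and $\re\Psi_\n^{(0)}[f_\n](0)=0$ by \eqref{eq:PsiL} and symmetry. This gives \eqref{eq:alpha}.
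\end{proof}

\section{The Error of the Two-Point Hermite--Pad\'e Approximants}\label{s:HP}

We stay on the circle and, for simplicity, let all $n_j$ be even. Let
\[
F_j(z)=\int\frac{t+z}{t-z}\,d\mu_j(t)
\]
be the Carath\'eodory functions. By \cite[Sect.~6.1]{KV}, their two-point Hermite--Pad\'e approximants at $0$ and $\infty$ are the rational functions $-\psi_{\n,j}/\phi_\n$, where for $n_j>0$,
\begin{equation}\label{eq:HP}
\phi_\n(z)F_j(z)+\psi_{\n,j}(z)=\int\frac{t+z}{t-z}\,\phi_\n(t)\,d\mu_j(t).
\end{equation}

\begin{thm}\label{thm:HP}
Let $\bm\mu$ be a Szeg\H{o} system on the unit circle. Fix $j$ and $\delta>0$, and put $\tilde f_\n=f_\n+i\theta/2$. As $|\n|\to\infty$ through even multi-indices with $n_j\ge\delta|\n|$,
\[
\Big|F_j(z)+\frac{\psi_{\n,j}(z)}{\phi_\n(z)}\Big|=(4\pi+o(1))\,\frac{|z|^{(|\n|+n_j)/2}\,e^{W_{\n,j}(z)}}{q_{S_{\n,j}}(z)}\,\Big|e^{\Psi_\n^{(j)}[\tilde f_\n](z)-\Psi_\n^{(0)}[\tilde f_\n](z)}\Big|,
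\]
locally uniformly for $z\in\C\setminus\{0\}$ off the arcs $I_1,\dots,I_r$.
\end{thm}

\begin{proof}
We work along a sequence as in Section~\ref{s:proofs}, so that $S_j=[a,b]$ is non-degenerate. We first consider
\[
\mathcal R(z)=\int\frac{\Pi_\n(t)\,t^{-(|\n|+n_j-1)/2}}{z-t}\,d\mu_j(t).
\]
By \eqref{eq:real}, the factor $\Pi_{\n,j}(z)$ may be moved under the integral sign as $\Pi_{\n,j}(t)$. Since $e^{i\theta}-e^{ix}=ie^{i(\theta+x)/2}s(\theta-x)$, this gives
\[
\Pi_{\n,j}(z)\mathcal R(z)=\varepsilon_\n\,e^{i\sigma}\,h\int\frac{t^{1/2}\,d\rho(t)}{z-t},\qquad\sigma=\int\theta\,d\Big(\zeta_j+\frac12\sum_{k\ne j}\zeta_k\Big).
\]
Here $h$ and $\rho$ belong to the $j$-th factor, and the unimodular number $\varepsilon_\n$ depends only on $\n$ and $j$. We find the asymptotics of $\sigma$, $h$, and the integral in turn.

The left-hand side of \eqref{eq:limit}, taken with index $k$ at $z=0$, equals $i\int\theta\,d(\zeta_k-\lambda_{\n,k})$. So
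\[
i\sigma=i\int\theta\,d\Big(\lambda_{\n,j}+\frac12\sum_{k\ne j}\lambda_{\n,k}\Big)-L_j(0)-\frac12\sum_{k\ne j}L_k(0)+o(1).
\]
Proposition~\ref{prop:scalar} and \eqref{eq:key} at $z=\infty$, together with Lemma~\ref{lem:limit}, give
\[
\ell_{\n,j}+\log h\to H_{S_j}\Big[f_j-\sum_{k\ne j}u_k[f]\Big](\infty)+\log(2Z).
\]
Finally, by Proposition~\ref{prop:scalar} and Cauchy's formula,
\[
\int\frac{t^{1/2}\,d\rho(t)}{z-t}\to\frac\pi Z\,\frac{e^{i(a+b)/4}}{\sqrt{(z-e^{ia})(z-e^{ib})}} .
\]
Combining these limits with \eqref{eq:limit}, \eqref{eq:PsiL}, and \eqref{eq:Psiinf}, we obtain
\begin{equation}\label{eq:R}
\mathcal R=(1+o(1))\,\mathcal C_\n\exp\Psi^{(j)}[f],\qquad|\mathcal C_\n|=\frac{2\pi\,e^{U^{\lambda_{\n,j}}-\ell_{\n,j}}}{q_{S_j}},
\end{equation}
where the function $\mathcal C_\n$ does not depend on the measures.

Now put $\mathcal R[Y](z)=\int Y(t)\,t^{-(|\n|+n_j)/2}(z-t)^{-1}d\mu_j(t)$, and apply \eqref{eq:R} to the measures $|s(\theta-\tau)|\,d\mu_k$. By \eqref{eq:tau} and Lemma~\ref{lem:rational},
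\[
\mathcal R[Y_\tau]/\mathcal C_\n\to(\chi^{(j)}-\xi_\tau)\exp\Psi^{(j)}[f-i\theta/2].
\]
Taking the same combination as in the proof of Theorem~\ref{thm:circle}, we get for $Y=z^{|\n|/2+1}\phi_\n$ that
\[
\mathcal R[Y]/\mathcal C_\n\to\exp\Psi^{(j)}[f+i\theta/2].
\]
By \eqref{eq:circle}, the right-hand side of \eqref{eq:HP} equals $-2z^{n_j/2}\mathcal R[Y](z)$. Also $\Psi_\n^{(j)}[\tilde f_\n]\to\Psi^{(j)}[f+i\theta/2]$, by \eqref{eq:Psiinf} and Lemma~\ref{lem:limit}. It remains to divide by $\phi_\n$ and use \eqref{eq:main}.
\end{proof}

\begin{rem}
The last factor in Theorem~\ref{thm:HP} is locally bounded above and below. So the approximants converge to $F_j$ geometrically where $W_{\n,j}(z)+\frac{|\n|+n_j}2\log|z|\le-c|\n|$, and diverge geometrically where this expression is at least $c|\n|$.
\end{rem}

\end{document}
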